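\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}{Remark}[section]
\newenvironment{pf}[1][Proof]{\medskip\noindent\textbf{#1.}\ }{\hfill\rule{4pt}{5pt}\par\bigskip}

\newcommand{\Sp}{{\mathbb S}^{n-1}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\no}{\nabla_\omega}

\title{From the Doi model to the Ericksen-Leslie system\\ by a torque balance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Degond, Frouvelle and Liu on the small Deborah number limit of the Doi-Navier-Stokes model, in any dimension and with variable polymer density. The proof uses no Hilbert expansion, no linearized collision operator and no generalized collision invariants. We read the kinetic equation as a linear elliptic equation for the rescaled chemical potential, whose gradient therefore converges. The director equation is then the limit of an exact identity, which says that the chemical potential exerts no net torque. We also determine the stable anisotropic equilibria by an elementary argument. This removes the conjecture on which the theorem relied in dimensions five and higher.
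\end{abstract}

\medskip
\noindent
{\bf Key words:} Doi equation, Ericksen-Leslie system, Deborah number, chemical potential, rotational invariance, Maier-Saupe free energy

\medskip
\noindent
{\bf AMS Subject classification:} 35Q35, 35Q84, 76A15, 82D30

\section{Introduction}

This paper is concerned with the Doi model of rod-like polymers in a viscous solvent \cite{DE}, when the Deborah number $\eps$ is small. Degond, Frouvelle and Liu \cite{DFL} showed that, in any dimension $n$ and for a variable polymer density, smooth limits of its solutions obey an Ericksen-Leslie system. Our purpose is to give a simpler proof of their theorem.

To locate the difficulty, let us write the kinetic equation schematically as
\begin{equation}
T f^\eps = \frac{1}{\eps}\, C(f^\eps), \qquad C(f) = \no \cdot ( f\, \no \mu_f ),
\label{eq:schematic}
\end{equation}
where $\omega \in \Sp$ is the orientation of a molecule, $T$ is a transport operator and $\mu_f$ is the chemical potential. The limit of $f^\eps$ is a zero of $C$, described by a density $\rho$ and a direction $\pm \Omega$. Integration in $\omega$ cancels the singular term and gives the equation for $\rho$. No conservation law does the same for $\Omega$.

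Two methods have been used to find the equation for $\Omega$. The first goes back to Kuzuu and Doi \cite{KD}. It was extended to inhomogeneous flows by E and Zhang \cite{EZ} and made rigorous for $n=3$ by Wang, Zhang and Zhang \cite{WZZ}. One expands $f^\eps$ in powers of $\eps$, linearizes $C$, and writes the solvability condition for the first corrector. For the model without fluid, Liu and Wang \cite{LW} replaced the expansion by compactness, together with a spectral decomposition of the linearized operator. The second method is that of \cite{DFL}, based on the generalized collision invariants of \cite{DM}. One builds test functions which depend on the Q-tensor of $f^\eps$ and on its leading eigenvector, follows them as $\eps \to 0$, and computes the resulting moments of $Tf$.

Here we change the unknown instead. Given $f^\eps$, Eq.~\eqref{eq:schematic} is a \emph{linear elliptic} equation for $\mu_{f^\eps}/\eps$, whose coefficient and source term both converge. So $\no \mu_{f^\eps}/\eps$ converges. Besides, rotational invariance gives
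\begin{equation}
\int_{\Sp} f\; R \omega \cdot \no \mu_f \, d \omega = 0
\label{eq:intro_torque}
\end{equation}
for every $f>0$ and every antisymmetric matrix $R$. We take $f=f^\eps$, divide by $\eps$ and pass to the limit. The result is the equation for $\Omega$. The flow and elastic terms are gradients in $\omega$ and are absorbed in the new unknown, so their contribution is a second moment. The rotational viscosity comes out as a Dirichlet integral, so its positivity is immediate. The only analytic tools are the Poincar\'e inequality and the solvability of a linear elliptic equation on the sphere.

The ingredients have antecedents. Identity \eqref{eq:intro_torque} is classical: it expresses the symmetry of the local polymer stress, and serves that purpose in \cite{DFL}. The closest argument to ours is in \cite{WZZ}, where the linearization of $C$ is factored into a weighted Laplacian and the Hessian of the free energy, whose kernel consists of infinitesimal rotations. Our observation is that this structure can be used before linearizing, and that the kernel then need not be determined. The view of the director equation as a balance between a friction torque and a driving torque is that of Onsager's variational principle, see \cite{Doi}. For the stresses we insert the equilibrium in the kinetic formulas, as in \cite{KD, DFL}, with a shorter computation.

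We also obtain a secondary result. The theorem of \cite{DFL} uses a description of the stable anisotropic equilibria which is known for $n=2$ \cite{FS2}, $n=3$ \cite{FS3, LZZ} and $n=4$ \cite{Fr}, and is assumed there as a conjecture for $n \geq 5$. All equilibria were classified by Wang and Hoffman \cite{WH}, and the same free energy in arbitrary dimension has recently been considered for a rotor model in \cite{WW}. We prove the conjecture directly for all $n$, by combining the second variation of the free energy with two identities from Ball's proof of axial symmetry for $n=3$ \cite{Ball}. Hence none of these classifications is needed.

Section \ref{sec:model} presents the model and Section \ref{sec:main} states the theorem. Section \ref{sec:equi} deals with the equilibria. A reader who accepts their description, as is done in \cite{DFL}, will find the entire proof in Section \ref{sec:director} (equations for $\rho$ and $\Omega$) and Section \ref{sec:stress} (equation for the velocity). Section \ref{sec:conclusion} concludes. Appendix \ref{app} contains the half of the conjecture which the theorem does not use.

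\section{Kinetic model for polymer suspensions}
\label{sec:model}

We work with the scaled system of \cite[Section 2.3]{DFL}, to which we refer for the modelling. The constants $\alpha$, $\beta$, $\mathrm{Re}$, $\mathrm{Er}$ are positive, $\Lambda \in [-1,1]$ and $\zeta \in \R$.

\subsection{The Doi equation}

Let $n \geq 2$. The unknowns are the distribution $f(x,\omega,t) \geq 0$, which is even in $\omega \in \Sp$, the velocity $u(x,t)$ and the pressure $p(x,t)$, with $x \in \R^n$ and $t \geq 0$. The measure $d\omega$ has total mass one, and all integrals in $\omega$ are over $\Sp$. We write $P_{\omega^\perp} = \Id - \omega \otimes \omega$, $X:Y = X_{ij} Y_{ij}$, $|X|^2 = X:X$ and $[X,Y] = XY-YX$. Our conventions are $(\nabla_x u)_{ij} = \partial_i u_j$ and $(\nabla_x \cdot \sigma)_j = \partial_i \sigma_{ij}$. We set
$$ E = \tfrac12 (\nabla_x u + \nabla_x u^T), \qquad W = \tfrac12 (\nabla_x u - \nabla_x u^T), \qquad D_t = \partial_t + u \cdot \nabla_x . $$
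The density, the Q-tensor and the fourth moment of $f$ are defined by
$$ \rho_f = \int f \, d\omega, \qquad \rho_f Q_f = \int \Big( \omega \otimes \omega - \frac{\Id}{n} \Big) f \, d\omega, \qquad \rho_f {\mathbb T}_f = \int \omega^{\otimes 4} f \, d\omega . $$
The mean field, the interaction potential and the chemical potential are
$$ M_f = \alpha \rho_f Q_f, \qquad U_f = - \omega \cdot M_f \omega + \frac{n-1}{n} \alpha \rho_f, \qquad \mu_f = \log f + U_f . $$
With $C(f) = \no \cdot (\no f + f \no U_f) = \no \cdot (f \no \mu_f)$, the Doi equation is
\begin{equation}
\partial_t f + \nabla_x \cdot (u f) + \no \cdot \big( f \, (P_{\omega^\perp} B - W) \omega \big) = \frac{1}{\eps} C(f), \qquad B = \Lambda E + 2 \beta \Delta_x M_f .
\label{eq:doi}
\end{equation}
Note that $B$ is a symmetric matrix.

\subsection{The Navier-Stokes equations}

The velocity satisfies
\begin{equation}
\partial_t u + u \cdot \nabla_x u + \nabla_x p = \frac{1}{\mathrm{Re}} \Big( \Delta_x u + \frac{1}{\mathrm{Er}} \big( \nabla_x \cdot \sigma_f + F_f \big) \Big), \qquad \nabla_x \cdot u = 0 .
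\label{eq:NS}
\end{equation}
Here $\sigma_f$ is the sum of the viscous polymer stress and of the extra-stress (it is the tensor $\zeta \rho_f {\mathbb T}_f:E + \sigma^1_f$ of \cite{DFL}), and $F_f$ is a body force:
\begin{align}
\sigma_f &= \rho_f \Big\{ (\zeta - \Lambda^2)\, {\mathbb T}_f : E + \frac{\Lambda^2}{2} \Big( E Q_f + Q_f E + \frac{2}{n} E \Big) \nonumber \\
& \hspace{3.5cm} + \frac{\Lambda}{2} \big( [Q_f, W] - D_t Q_f \big) + \beta\, [\Delta_x M_f, Q_f] \Big\}, \label{eq:sigmaf} \\
F_f &= - \beta \int f \, \nabla_x \Delta_x U_f \, d\omega . \label{eq:Ff}
\end{align}
Solutions of \eqref{eq:doi}, \eqref{eq:NS}, and all quantities built from them, will carry an exponent $\eps$.

\section{Main result}
\label{sec:main}

\subsection{Preliminaries}

\begin{definition}[Equilibria]
An equilibrium is an even $C^2$ function $f \geq 0$ on $\Sp$, not identically zero, such that $C(f)=0$. It is anisotropic if it is not constant. It is stable if it is a local minimizer of the free energy
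$$ {\mathcal A}(f) = \int \big( f \log f - f + \tfrac12 U_f f \big) \, d\omega $$
among nonnegative even functions of the same mass.
\end{definition}

We take the word ``local'' in the sense of the uniform norm. The proofs show that any $L^p$ norm gives the same stable anisotropic equilibria.

For a symmetric matrix $M$ and a unit vector $\Omega$, let
$$ G_M(\omega) = \frac{e^{\omega \cdot M \omega}}{Z_M}, \qquad Z_M = \int e^{\omega \cdot M \omega} \, d\omega, \qquad \Pi = \Omega \otimes \Omega, \qquad A_\Omega = \Pi - \frac{\Id}{n} . $$
Brackets $\langle \cdot \rangle$ denote averages with respect to the Gibbs distribution under discussion. We write $r = \omega \cdot \Omega$ and $\omega = \cos \theta \, \Omega + \sin \theta \, z$, where $\theta \in [0,\pi]$ and $z$ is a unit vector of $\Omega^\perp$. For $G_{\eta A_\Omega}$, which is proportional to $e^{\eta r^2}$, we define
$$ S_2(\eta) = \frac{\langle n r^2 - 1 \rangle}{n-1}, \qquad S_4(\eta) = \frac{\langle 3 - 6(n+2) r^2 + (n+2)(n+4) r^4 \rangle}{(n-1)(n+1)} . $$
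By symmetry, $Q_{G_{\eta A_\Omega}}$ is a multiple of $A_\Omega$. Contracting with $\Pi$ identifies the factor:
\begin{equation}
Q_{G_{\eta A_\Omega}} = S_2(\eta) \, A_\Omega .
\label{eq:QG}
\end{equation}
The next two propositions are proved in Section \ref{sec:equi} and Appendix \ref{app}.

\begin{proposition}[The function $\eta(\rho)$]
The function $m(\eta) = S_2(\eta)/\eta$ is smooth and positive on $[0,\infty)$ and tends to $0$ at infinity. There is $\eta^* \geq 0$ such that $m'>0$ on $[0,\eta^*)$ and $m'<0$ on $(\eta^*,\infty)$. Hence, with $\rho^* = 1/(\alpha\, m(\eta^*))$, the equation
\begin{equation}
\eta = \alpha \rho \, S_2(\eta)
\label{eq:eta}
\end{equation}
has no positive root if $\rho < \rho^*$. If $\rho > \rho^*$, its largest root $\eta(\rho)$ is its only root in $[\eta^*,\infty) \setminus \{0\}$, and is a smooth function of $\rho$.
\label{prop:eta}
\end{proposition}

\begin{proposition}[Stable anisotropic equilibria]
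Let $n \geq 2$.

\noindent
(i) A stable anisotropic equilibrium of mass $\rho > \rho^*$ has the form $\rho \, G_{\eta(\rho) A_\Omega}$.

\noindent
(ii) All these functions are stable anisotropic equilibria, and there is none of mass $\rho \leq \rho^*$.
\label{prop:stable}
\end{proposition}

This is Conjecture 3.1 of \cite{DFL}. We now introduce the coefficients of the limit model. The following proposition is proved in Section \ref{subsec:explicit}.

\begin{proposition}[Auxiliary function $g$ and constant $\kappa$]
Let $\eta>0$ and $\tilde U_0'(\theta) = 2 \eta \cos \theta \sin \theta$. There is a unique $g \in C^\infty([0,\pi])$ with $g(0) = g(\pi) = 0$ such that
\begin{equation}
\frac{( \sin^{n-2} \theta \; g')'}{\sin^{n-2} \theta} - \tilde U_0' \, g' - \frac{n-2}{\sin^2 \theta} \, g = - \tilde U_0' \qquad \mbox{on } (0,\pi).
\label{eq:g}
\end{equation}
Moreover, $\kappa := \langle g \, \tilde U_0' \rangle / (n-1)$ is positive, the average being taken with respect to $G_{\eta A_\Omega}$.
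\label{prop:g}
\end{proposition}

\begin{remark}
In \cite{DFL}, the solution of \eqref{eq:g} is singled out by writing $g(\theta) = - 2 \eta \sin \theta \; h(\cos \theta)$ and requiring that $(1-r^2)^{\frac{n-1}{2}} \big( h^2 + (1-r^2) h'^2 \big)$ be integrable on $(-1,1)$. For our $g$, the quotient $g / \sin \theta$ is smooth on $[0,\pi]$, so $h$ and $\sqrt{1-r^2}\, h'$ are bounded. It is therefore the same function.
\end{remark}

\begin{definition}[Constant $c$ and Leslie constants]
For $\Lambda \neq 0$ we set $c = \Lambda S_2 / \kappa$ and
\begin{align*}
\alpha_1 &= (\zeta - \Lambda^2) S_4, \qquad \alpha_2 = - \frac{\Lambda S_2}{2} \Big( \frac1c + 1 \Big), \qquad \alpha_3 = \frac{\Lambda S_2}{2} \Big( \frac1c - 1 \Big), \\
\alpha_4 &= 2 (\zeta - \Lambda^2) \Big( \frac{S_4}{(n+2)(n+4)} - \frac{2 S_2}{n(n+4)} + \frac{1}{n(n+2)} \Big) + \frac{\Lambda^2}{n} (1 - S_2), \\
\alpha_5 &= 2 (\zeta - \Lambda^2) \frac{S_2 - S_4}{n+4} + \frac{\Lambda^2 + \Lambda}{2} S_2, \qquad \alpha_6 = 2 (\zeta - \Lambda^2) \frac{S_2 - S_4}{n+4} + \frac{\Lambda^2 - \Lambda}{2} S_2 .
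\end{align*}
\label{def:leslie}
\end{definition}

These are the constants of \cite{DFL}, with the terms regrouped. Note that $c/\Lambda = S_2/\kappa>0$.

\subsection{Main result: statement and comments}

\begin{theorem}[Small Deborah number limit]
Let $n \geq 2$ and $\Lambda \neq 0$. Let $(f^\eps, u^\eps, p^\eps)$ solve \eqref{eq:doi}, \eqref{eq:NS}. Suppose that $(f^\eps, u^\eps) \to (f,u)$ in $C^3$ on compact sets as $\eps \to 0$, and that $f(x,\cdot,t)$ is a stable anisotropic equilibrium for all $(x,t)$. Put $\rho = \rho_f$. Then, on ${\mathcal B} = \{ (x,t) \, | \, \rho(x,t) > \rho^* \}$, we have
\begin{equation}
f = \rho \, G_{\eta A_\Omega}, \qquad \eta = \eta(\rho),
\label{eq:localeq}
\end{equation}
and, for some pressure $p$,
\begin{align}
& \partial_t \rho + \nabla_x \cdot (\rho u) = 0, \label{eq:mass} \\
& \partial_t \Omega + u \cdot \nabla_x \Omega + W \Omega - c \, P_{\Omega^\perp} \Big( E \Omega + \frac{2 \beta}{\Lambda} \Delta_x (\eta \Omega) \Big) = 0, \label{eq:Omega} \\
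& \partial_t u + u \cdot \nabla_x u + \nabla_x p = \frac{1}{\mathrm{Re}} \Big( \Delta_x u + \frac{1}{\mathrm{Er}} \nabla_x \cdot (\sigma_L + \sigma_E) \Big), \qquad \nabla_x \cdot u = 0 . \label{eq:u}
\end{align}
With $N = D_t \Omega + W \Omega$, the Leslie and Ericksen stresses are
\begin{align}
\sigma_L &= \rho \big\{ \alpha_1 (E:\Pi) \Pi + \alpha_2 \Omega \otimes N + \alpha_3 N \otimes \Omega + \alpha_4 E + \alpha_5 \Pi E + \alpha_6 E \Pi \big\}, \label{eq:sigmaL} \\
\sigma_E &= - \frac{2 \beta}{\alpha} \nabla_x (\eta \Omega) \nabla_x (\eta \Omega)^T + \frac{(n+1) \beta}{n \alpha} \nabla_x \eta \otimes \nabla_x \eta + \frac{(n-1) \alpha \beta}{n} \nabla_x \rho \otimes \nabla_x \rho . \label{eq:sigmaE}
\end{align}
\label{thm:main}
\end{theorem}

This is the main theorem of \cite[Section 3.2]{DFL}, without the additional assumption made there for $n \geq 5$. It is formal in the same sense: the convergence of $(f^\eps,u^\eps)$ is a hypothesis, and the conclusion identifies the limit. We have replaced convergence in an unspecified smooth topology by $C^3$ convergence. No rate is assumed.

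\begin{remark}
The proof also covers $\Lambda = 0$, provided $c/\Lambda$ is read as $S_2/\kappa$ and $\Lambda S_2/c$ as $\kappa$.
\end{remark}

\section{Local equilibria}
\label{sec:equi}

In this section we prove Propositions \ref{prop:eta} and \ref{prop:stable}~(i), and hence \eqref{eq:localeq}. We shall often use that, for an antisymmetric matrix $R$, the field $\omega \mapsto R \omega$ is tangent to the sphere and divergence-free, since it generates rotations. In particular,
\begin{equation}
\int R \omega \cdot \no \varphi \, d\omega = 0 \qquad \mbox{for all } \varphi \in C^1(\Sp).
\label{eq:killing}
\end{equation}
The following two facts are those used in \cite{Ball} for $n=3$.

\begin{lemma}[Moments of a Gibbs distribution]
Let $M = \mathrm{diag}(\lambda_1, \ldots, \lambda_n)$ in an orthonormal basis $(e_i)$. For distinct indices, the averages with respect to $G_M$ satisfy
\begin{align}
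& \langle \omega_i^2 - \omega_j^2 \rangle = 2 (\lambda_i - \lambda_j) \langle \omega_i^2 \omega_j^2 \rangle, \label{eq:ibp} \\
& \langle \omega_i^2 \omega_j^2 \rangle > \langle \omega_i^2 \omega_k^2 \rangle \qquad \mbox{if } \lambda_j > \lambda_k . \label{eq:swap}
\end{align}
\end{lemma}

\begin{pf}
For \eqref{eq:ibp}, apply \eqref{eq:killing} to $\varphi = \omega_i \omega_j G_M$ and $R \omega = \omega_i e_j - \omega_j e_i$. For \eqref{eq:swap}, let $d = \omega_j^2 - \omega_k^2$ and $s = (\lambda_j - \lambda_k)/2>0$. Then $G_M = e^{s d} \tilde G$, where $\tilde G>0$ is symmetric in $(\omega_j,\omega_k)$. Exchanging these two variables gives $\langle \omega_i^2 d \rangle = \int \omega_i^2 \, d \sinh(sd) \, \tilde G \, d\omega > 0$.
\end{pf}

\begin{pf}[Proof of Proposition \ref{prop:eta}]
We average with respect to $G_{\eta A_\Omega}$, $\Omega = e_1$, and put $y = r^2$ and $Y = y - \langle y \rangle$. By \eqref{eq:QG} and \eqref{eq:ibp},
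\begin{equation}
m(\eta) = 2 \langle \omega_1^2 \omega_n^2 \rangle = \langle q \rangle, \qquad q = \frac{2}{n-1} \, y (1-y).
\label{eq:m}
\end{equation}
So $m$ is smooth and positive, and $m \leq 1/\eta$ since $S_2 \leq 1$. For any fixed function $\varphi$ we have $\frac{d}{d \eta} \langle \varphi \rangle = \langle \varphi Y \rangle$. Hence $m' = \langle (q-m) Y \rangle$ and $m'' = \langle (q-m) Y^2 \rangle$. At a zero of $m'$, the function $q-m$ is orthogonal to all affine functions of $y$, and $Y^2 + \frac{n-1}{2} (q-m)$ is such a function. Therefore
$$ m'' = - \frac{n-1}{2} \langle (q-m)^2 \rangle < 0 $$
at every critical point of $m$. Thus there is at most one critical point in $[0,\infty)$. We call it $\eta^*$, and take $\eta^*=0$ if there is none. The signs of $m'$ follow, in the latter case because $m \to 0$. Finally, for $\eta>0$, Eq.~\eqref{eq:eta} reads $m(\eta) = 1/(\alpha \rho)$.
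\end{pf}

\begin{pf}[Proof of Proposition \ref{prop:stable} (i)]
Let $f$ be a stable anisotropic equilibrium of mass $\rho$, and $M = M_f$. We have $C(f) = \no \cdot ( G_M \no (f/G_M))$. Testing $C(f)=0$ against $f/G_M$ shows that $f = \rho G_M$, and $M \neq 0$ since $f$ is not constant. Next, at fixed mass, ${\mathcal A}(f)$ equals $\int f \log f \, d\omega - \frac{\alpha}{2} |\rho_f Q_f|^2$ up to a constant. So the nonnegativity of the second derivative of ${\mathcal A}(f (1 + s \varphi))$ at $s=0$ means that
\begin{equation}
\alpha \rho \, \big| \langle \varphi \; \omega \otimes \omega \rangle \big|^2 \leq \langle \varphi^2 \rangle \qquad \mbox{for all smooth even } \varphi \mbox{ with } \langle \varphi \rangle = 0 .
\label{eq:second}
\end{equation}

Let $\lambda_1 \geq \ldots \geq \lambda_n$ be the eigenvalues of $M$, so that $\lambda_1 > \lambda_n$. Since $M = \alpha \rho Q_f$, we have $\lambda_1 - \lambda_n = \alpha \rho \langle \omega_1^2 - \omega_n^2 \rangle$. Using \eqref{eq:ibp}, and then \eqref{eq:second} with $\varphi = \omega_1 \omega_2$, we get
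$$ 2 \alpha \rho \, \langle \omega_1^2 \omega_n^2 \rangle = 1, \qquad 2 \alpha \rho \, \langle \omega_1^2 \omega_2^2 \rangle \leq 1 . $$
By \eqref{eq:swap}, this forces $\lambda_2 = \lambda_n$. Hence $M = \eta A_\Omega$ with $\Omega = e_1$ and $\eta>0$, and \eqref{eq:eta} holds by \eqref{eq:QG}.

Now take $\varphi = Y$ in \eqref{eq:second}. Differentiating \eqref{eq:QG} in $\eta$ gives $\langle Y \omega \otimes \omega \rangle = S_2' A_\Omega$, whence $\langle Y^2 \rangle = \frac{n-1}{n} S_2' > 0$. As $|A_\Omega|^2 = \frac{n-1}{n}$, we obtain $\alpha \rho S_2' \leq 1$. But $S_2' = m + \eta m'$ and $\alpha \rho m = 1$. So $m'(\eta) \leq 0$, that is, $\eta \geq \eta^*$. If $\rho > \rho^*$, this gives $\eta = \eta(\rho)$.
\end{pf}

\section{Equations for the density and the director}
\label{sec:director}

We place ourselves under the hypotheses of Theorem \ref{thm:main} and write $Q$, $M$, $G$ for $Q_f$, $M_f$, $G_{\eta A_\Omega}$. On ${\mathcal B}$, we have $Q = S_2 A_\Omega$ and $M = \eta A_\Omega$, and $\eta = \eta(\rho)>0$ is of class $C^3$. So $\Pi$ is $C^3$, and the sign of $\Omega$ can be chosen locally so that $\Omega$ is $C^3$. Our equations do not depend on this choice.

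Integrating \eqref{eq:doi} in $\omega$ and letting $\eps \to 0$ gives \eqref{eq:mass}. Since $\nabla_x \cdot u = 0$, it follows that
\begin{equation}
D_t \rho = 0, \qquad D_t \eta = 0 .
\label{eq:Dt0}
\end{equation}
In the rest of this section, $(x,t) \in {\mathcal B}$ is fixed, and $\eps$ is so small that $f^\eps(x,\cdot,t) > 0$.

\subsection{Abstract derivation: the torque balance}

We introduce the new unknown
$$ \phi^\eps = \frac12 \, \omega \cdot B^\eps \omega - \frac{\mu_{f^\eps}}{\eps} . $$
Since $P_{\omega^\perp} B \omega = \no (\frac12 \omega \cdot B \omega)$, the Doi equation \eqref{eq:doi} is exactly
\begin{equation}
- \no \cdot ( f^\eps \no \phi^\eps ) = k^\eps, \qquad k^\eps := \partial_t f^\eps + u^\eps \cdot \nabla_x f^\eps - W^\eps \omega \cdot \no f^\eps .
\label{eq:elliptic}
\end{equation}
The source term converges uniformly to $k = D_t f - W \omega \cdot \no f$.

\begin{proposition}[Torque balance]
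Let $\phi$ be a smooth solution of $- \no \cdot (f \no \phi) = k$ on $\Sp$. Then, for every antisymmetric matrix $R$,
\begin{equation}
\langle R \omega \cdot \no \phi \rangle = \Tr (B R Q).
\label{eq:balance}
\end{equation}
\label{prop:torque}
\end{proposition}

\begin{pf}
For any symmetric matrix $X$ we have $\Tr(XR)=0$, and so
$$ \int f^\eps \, R \omega \cdot \no \big( \tfrac12 \omega \cdot X \omega \big) \, d\omega = \int f^\eps \, \omega \cdot X R \omega \, d\omega = \rho^\eps \, \Tr (X R Q^\eps). $$
This vanishes for $X = M^\eps$, because $\Tr (Q^\eps R Q^\eps) = 0$. Together with \eqref{eq:killing} for $\varphi = f^\eps$, this proves \eqref{eq:intro_torque} for $f^\eps$. Taking $X = B^\eps$, we conclude that
\begin{equation}
\int f^\eps \, R \omega \cdot \no \phi^\eps \, d\omega = \rho^\eps \, \Tr (B^\eps R Q^\eps).
\label{eq:balance_eps}
\end{equation}
It remains to show that $\no \phi^\eps \to \no \phi$ in $L^2(\Sp)$. Let $w$ be $\phi^\eps - \phi$ minus its mean. Testing the equations for $\phi^\eps$ and $\phi$ against $w$ gives
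$$ \int f^\eps |\no w|^2 \, d\omega = \int (k^\eps - k) \, w \, d\omega - \int (f^\eps - f) \, \no \phi \cdot \no w \, d\omega . $$
By the Poincar\'e inequality, the right-hand side is $o(1) \, \| \no w \|_{L^2}$. As $f^\eps \to f>0$ uniformly, we get $\| \no w \|_{L^2} \to 0$. Letting $\eps \to 0$ in \eqref{eq:balance_eps} gives \eqref{eq:balance}.
\end{pf}

\subsection{Derivation of the explicit equation}
\label{subsec:explicit}

We recall that the equation $-\no \cdot (G \no \psi) = b$ on $\Sp$, with $b$ smooth and of zero mean, has a unique smooth solution of zero mean (Lax-Milgram theorem and elliptic regularity). Let $\vec \psi : \Sp \to \Omega^\perp$ be the solution of zero mean of
\begin{equation}
- \no \cdot ( G \no \vec \psi \, ) = 2 \eta \, r \, G \, P_{\Omega^\perp} \omega ,
\label{eq:psi}
\end{equation}
whose right-hand side is odd in $r$ and thus has zero mean.

\begin{pf}[Proof of Proposition \ref{prop:g}]
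By uniqueness, $\vec \psi(O \omega) = O \vec \psi(\omega)$ for all orthogonal maps $O$ which fix $\Omega$. Hence $\vec \psi = g(\theta) \, z$, where $g$ vanishes at $0$ and $\pi$, and is smooth because $\vec \psi$ is smooth along great circles. In the coordinates $(\theta,z)$ we have $\partial_\theta \log G = - \tilde U_0'$ and $\Delta_z z = -(n-2) z$, and the right-hand side of \eqref{eq:psi} is $G \, \tilde U_0' \, z$. So \eqref{eq:psi} is the same as \eqref{eq:g}. Conversely, if $g$ is as in the statement, then $g(\theta) z$ is a Lipschitz weak solution of \eqref{eq:psi} with zero mean, which proves uniqueness.

Since the mean of $z \otimes z$ is $P_{\Omega^\perp}/(n-1)$, we have
\begin{equation}
2 \eta \, \big\langle r \, (\omega \cdot V) \, (\vec \psi \cdot V') \big\rangle = \big\langle g \, \tilde U_0' \, (z \cdot V) (z \cdot V') \big\rangle = \kappa \, V \cdot V' \qquad \mbox{for } V, V' \in \Omega^\perp .
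\label{eq:kappa}
\end{equation}
If $V'=V$ is a unit vector, \eqref{eq:psi} turns this into $\kappa = \langle | \no (\vec \psi \cdot V) |^2 \rangle > 0$.
\end{pf}

\begin{pf}[Proof of Eq. \eqref{eq:Omega}]
The vector $N = D_t \Omega + W \Omega$ is orthogonal to $\Omega$. By \eqref{eq:localeq} and \eqref{eq:Dt0},
$$ k = 2 \eta \, r \, ( \omega \cdot D_t \Omega - W \omega \cdot \Omega ) \, f = 2 \eta \, r \, (\omega \cdot N) \, \rho \, G . $$
So Proposition \ref{prop:torque} applies with $\phi = \vec \psi \cdot N$. Let $V \in \Omega^\perp$ and $R = V \otimes \Omega - \Omega \otimes V$. Then $R \Omega = V$ and $R \omega \cdot \no G = - 2 \eta \, r \, (\omega \cdot V) \, G$. By \eqref{eq:killing} for $\varphi = \phi \, G$ and by \eqref{eq:kappa}, the two sides of \eqref{eq:balance} are
$$ \langle R \omega \cdot \no \phi \rangle = 2 \eta \, \langle r \, (\omega \cdot V) \, \phi \rangle = \kappa \, N \cdot V, \qquad \Tr(BRQ) = S_2 \, B \Omega \cdot V . $$
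Therefore
\begin{equation}
\kappa \, N = S_2 \, P_{\Omega^\perp} B \Omega .
\label{eq:NB}
\end{equation}
Finally, $M = (\eta \Omega) \otimes \Omega - \frac{\eta}{n} \Id$ and $\Omega \cdot \partial_i \Omega = 0$. So the Leibniz rule gives $P_{\Omega^\perp} (\Delta_x M) \Omega = P_{\Omega^\perp} \Delta_x (\eta \Omega)$. Since $B = \Lambda E + 2 \beta \Delta_x M$ and $S_2/\kappa = c/\Lambda$, Eq.~\eqref{eq:NB} is \eqref{eq:Omega}.
\end{pf}

\section{Equation for the fluid velocity}
\label{sec:stress}

Eq.~\eqref{eq:NS} has no singular term. All its terms other than $\nabla_x p^\eps$ converge locally uniformly, so $\nabla_x p^\eps$ converges to a gradient and $(f,u)$ satisfies \eqref{eq:NS}. To obtain \eqref{eq:u}, it is enough to show that $\sigma_f = \sigma_L$ up to a multiple of $\Id$, and that $F_f = \nabla_x \cdot \sigma_E$ up to a gradient.

\subsection{The Leslie stresses}

The quartic form $\xi \mapsto \langle (\omega \cdot \xi)^4 \rangle$ depends only on $(\Omega \cdot \xi)^2$ and $|\xi|^2$. So it can be written $a_1 (\Omega \cdot \xi)^4 + 6 a_2 (\Omega \cdot \xi)^2 |\xi|^2 + 3 a_3 |\xi|^4$. Applying $\frac{1}{12} X : \nabla_\xi^2$, with $X$ symmetric, we get
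\begin{equation}
{\mathbb T}_f : X = a_1 (X:\Pi) \Pi + a_2 \big( 2 \Pi X + 2 X \Pi + (X:\Pi) \Id + (\Tr X) \Pi \big) + a_3 \big( 2 X + (\Tr X) \Id \big).
\label{eq:T}
\end{equation}
For $X = \Id$, the left-hand side is $Q + \Id/n$, so that
\begin{equation}
a_1 + (n+4) a_2 = S_2, \qquad a_2 + (n+2) a_3 = \frac{1-S_2}{n} .
\label{eq:a}
\end{equation}
The choice $\xi = \Omega$ and these two relations give
$$ \langle r^4 \rangle = a_1 + 6 a_2 + 3 a_3, \quad \langle r^2 \rangle = a_1 + (n+5) a_2 + (n+2) a_3, \quad 1 = a_1 + (n+2) (2 a_2 + n a_3). $$
When we insert these in the definition of $S_4$, the terms in $a_2$ and $a_3$ cancel. Together with \eqref{eq:a}, this yields
$$ a_1 = S_4, \qquad a_2 = \frac{S_2 - S_4}{n+4}, \qquad a_3 = \frac{S_4}{(n+2)(n+4)} - \frac{2 S_2}{n(n+4)} + \frac{1}{n(n+2)} . $$
The other terms of \eqref{eq:sigmaf} follow from $Q = S_2 (\Pi - \Id/n)$, using \eqref{eq:Dt0} for the second and \eqref{eq:NB} for the third:
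\begin{align*}
E Q + Q E + \tfrac{2}{n} E &= S_2 (\Pi E + E \Pi) + \tfrac{2}{n} (1 - S_2) E, \\
[Q,W] - D_t Q &= - S_2 ( \Omega \otimes N + N \otimes \Omega ), \\
\beta \, [\Delta_x M, Q] = \tfrac{S_2}{2} [B - \Lambda E, \Pi] &= \tfrac{\kappa}{2} ( N \otimes \Omega - \Omega \otimes N ) + \tfrac{\Lambda S_2}{2} ( \Pi E - E \Pi ).
\end{align*}
We insert these in \eqref{eq:sigmaf}, together with \eqref{eq:T} for the trace-free matrix $X=E$. Up to a multiple of $\Id$, we find \eqref{eq:sigmaL} with
\begin{align*}
\alpha_1 &= (\zeta - \Lambda^2) a_1, & \alpha_2, \alpha_3 &= - \tfrac12 (\Lambda S_2 \pm \kappa), \\
\alpha_4 &= 2 (\zeta - \Lambda^2) a_3 + \tfrac{\Lambda^2}{n} (1 - S_2), & \alpha_5, \alpha_6 &= 2 (\zeta - \Lambda^2) a_2 + \tfrac12 (\Lambda^2 \pm \Lambda) S_2 ,
\end{align*}
the upper sign going with the first constant. Since $\kappa = \Lambda S_2/c$, these are the constants of Definition \ref{def:leslie}.

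\subsection{The Ericksen stresses}

We integrate in $\omega$ before using the form of the equilibrium. As $M$ is trace-free and $\rho Q = M/\alpha$, Eq.~\eqref{eq:Ff} reads
$$ (F_f)_j = \frac{\beta}{\alpha} \, M : \partial_j \Delta_x M - \frac{(n-1) \alpha \beta}{n} \, \rho \, \partial_j \Delta_x \rho . $$
Any scalar function $v$ satisfies $v \, \partial_j \Delta_x v = - \partial_i (\partial_i v \, \partial_j v) + \partial_j ( v \Delta_x v + \frac12 |\nabla_x v|^2 )$. We apply this to $\rho$ and to the entries of $M$. Up to a gradient, $F_f$ is thus the divergence of the tensor with entries
$$ - \frac{\beta}{\alpha} \, \partial_i M : \partial_j M + \frac{(n-1) \alpha \beta}{n} \, \partial_i \rho \, \partial_j \rho . $$
This tensor is $\sigma_E$, because $M = \eta A_\Omega$ and $\Omega \cdot \partial_i \Omega = 0$ give
$$ \partial_i M : \partial_j M = \frac{n-1}{n} \, \partial_i \eta \, \partial_j \eta + 2 \eta^2 \, \partial_i \Omega \cdot \partial_j \Omega = 2 \, \partial_i (\eta \Omega) \cdot \partial_j (\eta \Omega) - \frac{n+1}{n} \, \partial_i \eta \, \partial_j \eta . $$
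The proof of Theorem \ref{thm:main} is complete. \hfill\rule{4pt}{5pt}

\section{Conclusion}
\label{sec:conclusion}

We have obtained the director equation of the Ericksen-Leslie system as the limit of the exact identity \eqref{eq:balance_eps}. Stability was needed only to select the equilibrium. The passage to the limit itself rests on the gradient structure of the collision operator and on its rotational invariance, so it may be useful for other alignment models with these two properties. We have not addressed the convergence of $(f^\eps,u^\eps)$, which remains a hypothesis as in \cite{DFL}. Since \eqref{eq:balance_eps} holds for each $\eps$ and involves no projection on an eigenvector, it is a natural starting point for a study of weak solutions.

\appendix

\section{Appendix to Section \ref{sec:equi}: proof of Proposition \ref{prop:stable} (ii)}
\label{app}

We use the standard reduction of a mean-field free energy to finite dimension. For a probability density $\nu$ and a trace-free symmetric matrix $M$, let
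$$ {\mathcal F}(\nu) = \int \nu \log \nu \, d\omega - \frac{\alpha \rho}{2} |Q_\nu|^2, \qquad J(M) = \frac{|M|^2}{2 \alpha \rho} - \log Z_M . $$
Then ${\mathcal A}(\rho \nu) = \rho {\mathcal F}(\nu)$ up to a constant, and
$$ {\mathcal F}(\nu) = J(M) + \int \nu \log \frac{\nu}{G_M} \, d\omega - \frac{|M - \alpha \rho Q_\nu|^2}{2 \alpha \rho} . $$
The integral is nonnegative by Jensen's inequality. Hence
\begin{equation}
{\mathcal F}(\nu) \geq J(\alpha \rho Q_\nu), \qquad {\mathcal F}(G_M) \leq J(M),
\label{eq:FJ}
\end{equation}
with equality in both when $\rho \nu = \rho G_M$ is an equilibrium.

Let $\rho > \rho^*$, $\eta = \eta(\rho)$, $\Omega = e_1$ and $M = \eta A_\Omega$. By \eqref{eq:QG} and \eqref{eq:eta}, $M = \alpha \rho Q_{G_M}$. So $\rho G_M$ is an anisotropic equilibrium and $M$ is a critical point of $J$. The function $J$ depends only on the ordered eigenvalues, and those of $Q_\nu$ are continuous in $\nu \in L^1$. By \eqref{eq:FJ}, stability follows if the Hessian of $J$ at $M$ is positive definite on trace-free diagonal matrices. Such a matrix is $X = s A_\Omega + K$, with $K$ diagonal, $K \Omega = 0$ and $\Tr K = 0$. The function $\omega \cdot K \omega$ has zero mean in $z$, and $\langle (\omega \cdot K \omega)^2 \rangle = 2 a_3 |K|^2$ by \eqref{eq:T}. Recalling that $\langle Y^2 \rangle = \frac{n-1}{n} (m + \eta m')$ and $m = 1/(\alpha \rho)$, we find that the Hessian is
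$$ \frac{|X|^2}{\alpha \rho} - \big\langle (\omega \cdot X \omega)^2 \big\rangle + \langle \omega \cdot X \omega \rangle^2 = - \frac{n-1}{n} \, \eta \, m'(\eta) \, s^2 + (m - 2 a_3) |K|^2 . $$
We have $m'(\eta)<0$. If $n=2$, then $K=0$. If $n \geq 3$, then \eqref{eq:T}, \eqref{eq:swap} and \eqref{eq:m} give $2 a_3 = 2 \langle \omega_2^2 \omega_n^2 \rangle < 2 \langle \omega_1^2 \omega_n^2 \rangle = m$. So the Hessian is positive definite.

Now suppose that a stable anisotropic equilibrium has mass $\rho \leq \rho^*$. By the proof of (i), it is $\rho G_{\eta A_\Omega}$, where $\eta$ is a positive root of \eqref{eq:eta}. This requires $\rho = \rho^*$ and $\eta = \eta^*>0$. But then
$$ \frac{d}{d s} J(s A_\Omega) = \frac{n-1}{n} \, s \, \big( m(\eta^*) - m(s) \big) > 0 \qquad \mbox{for } 0 < s < \eta^* . $$
By \eqref{eq:FJ}, ${\mathcal F}(G_{s A_\Omega}) < {\mathcal F}(G_{\eta^* A_\Omega})$ for all such $s$, which contradicts stability. \hfill\rule{4pt}{5pt}

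\end{document}
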